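# The graded Lie algebra of a semilinear field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reiterer and Trubowitz wrote the four-dimensional vacuum Einstein equations as $[\gamma,\gamma]=0$ in a graded Lie algebra that can be gauge-fixed to symmetric hyperbolic equations in every degree. We construct a graded Lie algebra for every generally covariant field theory that is semilinear with algebraic coefficients, in any dimension $n\ge3$. It has finite rank in each degree and a first order bracket. It admits a symmetric hyperbolic gauge if and only if the wave operator annihilates the symbol of the theory in high order. Examples include gravity with gauged sigma models, the bosonic sector of eleven-dimensional supergravity, and quadratic gravity.

## 1 Introduction

In a graded Lie algebra $\mathcal E=\bigoplus_k\mathcal E^k$, consider the equation
$$[\gamma,\gamma]=0,\qquad \gamma\in\mathcal E^1 .$$
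When it is a field equation, the same bracket also describes the gauge transformations, the linearized theory and the identities among the equations. Reiterer and Trubowitz [RT1] found such an algebra for vacuum general relativity, together with gauges that make all of these hyperbolic at once. We show that this is a general property of relativistic field theories, and we identify the condition responsible for the gauges.

### 1.1 Gauges

Let $M$ be a parallelizable manifold of dimension $n\ge3$ and let $\mathcal R=C^\infty(M)$. As in [RT1], all bundles are trivial. Let $W$ be a real vector space with basis $\theta^0,\dots,\theta^{n-1}$ and coordinates $\xi_a$. Set
$$\mathcal A=\wedge W,\qquad S=\mathbb R[\xi_0,\dots,\xi_{n-1}],\qquad q=\xi_0^2-\xi_1^2-\dots-\xi_{n-1}^2,$$
and $W_+=\{q>0,\ \xi_0>0\}$.

Let $\mathcal E$ be a graded $\mathcal R\otimes\mathcal A$-module in degrees $\geq 0$. Following [RT1], a *gauge* consists of submodules $\mathcal E^k_G\subseteq\mathcal E^k$ with $\mathcal E^0_G=\mathcal E^0$, and $\mathcal R$-bilinear maps $b^k:\mathcal E^k_G\times\mathcal E^{k+1}\to\mathcal R$, such that for all $k$:

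- **(g1)** $b^k(x,cy)$ is symmetric and positive definite in $x,y\in\mathcal E^k_G$, for every $c\in W_+$.
- **(g2)** $\mathcal E^{k+1}_G=\{y\mid b^k(\mathcal E^k_G,y)=0\}$.

It follows that $\mathcal E^{k+1}=c\,\mathcal E^k_G\oplus\mathcal E^{k+1}_G$. The same definition applies to $\mathcal A$-modules, with $\mathbb R$ in place of $\mathcal R$.

### 1.2 The theorem

We describe a theory by the algebra $\mathcal O$ of its on-shell covariant quantities: curvatures, matter fields and their covariant derivatives. The structure group is $H=SO^+(W)\times K$ with $K$ a compact Lie group.

Informally, the theory is *semilinear* if its highest derivatives enter linearly, with constant coefficients in an orthonormal frame. These derivatives form a graded $S$-module $N$, the symbol. The theory is *of wave type* if $qN_j=0$ for all large $j$. Precise definitions are in §2. The lower order terms may have any polynomial degree.

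**Theorem.** *For every semilinear system there is a real graded Lie algebra $\mathcal E=\bigoplus_{k\ge0}\mathcal E^k$, also a graded $\mathcal R\otimes\mathcal A$-module, with the following properties.*

**(A)** *Each $\mathcal E^k$ is free of finite rank over $\mathcal R$. The degree zero part is $\operatorname{Der}(\mathcal R)\ltimes(\mathcal R\otimes(\mathfrak h\oplus\mathbb R))$. The bracket is a first order operator, and for $\gamma\in\mathcal E^1$ and $f\in\mathcal R$,*
$$[\gamma,fx]-f[\gamma,x]=\gamma(f)\,x,\qquad\text{where }\gamma(f)\in\mathcal R\otimes W. \tag{1}$$

**(B)** *Up to gauge transformations, the solutions of the system are in bijection with the nondegenerate solutions of $[\gamma,\gamma]=0$. For such $\gamma$, the first cohomology of $[\gamma,\cdot\,]$ is the space of linearized solutions modulo gauge.*

**(C)** *$\mathcal E$ has a gauge if and only if the system is of wave type.*

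Given a gauge, the field equations and the propagation of their constraints are symmetric hyperbolic. About a globally hyperbolic solution, the complex $(\mathcal E,[\gamma,\cdot\,])$ retracts onto solution spaces of symmetric hyperbolic systems. No mode is faster than light. See §8.

### 1.3 Examples

In §9 we prove that the following are semilinear and of wave type:

- The Einstein equations coupled to Yang–Mills fields, scalars and differential forms, with any consistent couplings that are rational in the scalars and polynomial in the field strengths. This includes gauged sigma models with rational data, and the bosonic equations of eleven-dimensional supergravity.
- The fourth order equations of the Lagrangian $\mathrm{Scal}-2\Lambda+\alpha|\mathrm{Ric}|^2+\beta\,\mathrm{Scal}^2$, if $\alpha\ne0$ and $n\alpha+4(n-1)\beta\neq0$.

### 1.4 The construction in outline

Auxiliary unknowns can make an equation quadratic. The difficulty is to do this so that the Jacobi identity holds exactly and every identity among the new equations is hyperbolic.

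In §3 we regrade $\mathcal O$ as a product $B$ of a Koszul algebra and a polynomial algebra. In §4 we obtain $\mathcal E$ from $B$ by a cobar construction twisted by the curvature. In §5 we show that $\mathcal E$, as an $\mathcal A$-module, is the sum of a free module and a module $\mathfrak s$ determined by the symbol alone. In §7 we show that, for wave type, $\mathfrak s$ deforms to a Clifford module, which yields a gauge.

### 1.5 Relation to earlier work

The formalism and the notion of gauge are from [RT1]. The idea of deriving gauges from filtered Clifford modules, by averaging over the finite Clifford group, is from the sequel [RT2]; §7.3 is a version of that argument. A massless scalar field was added in [NRT], and a differential graded version with negative cosmological constant is in [N]. These algebras are four-dimensional and are built for one equation at a time.

Hyperbolic reductions of particular field equations are classical. See [F] for the frame formalism, [Se] for arbitrary dimension, and [No] for quadratic gravity.

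Describing a theory by $\mathcal O$ is close to Penrose's exact sets of fields [PR, §5.10] and to unfolded dynamics [V]. The module $\mathfrak s$ is the symbol of a Spencer sequence [Sp]. The cobar construction is Quillen's [Q]. It is applied to the homotopy algebra of a field theory in [CMZ], to obtain quadratic equations. Quadratization of evolution equations by auxiliary unknowns is studied in [OPK]. What is new here is a Lie algebra that has finite rank in each degree, is first order, and has gauges, together with the criterion (C).

### 1.6 Limits

In general infinitely many $\mathcal E^k$ are nonzero. For $r\ge2$ the quotient $\mathcal E/\mathcal E^{>r}$ has finite total rank, has the same solutions, and keeps the maps $b^k$ with $k<r$.

We do not treat theories whose symbol depends on the matter fields, such as perfect fluids or the Einstein–Dirac system.

## 2 Semilinear systems

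Tensor products are over $\mathbb R$, and repeated indices are summed.

### 2.1 The graded Lie algebra $\mathcal L$

The Lie algebra $\mathcal L^0=\operatorname{Der}(\mathcal R)\ltimes(\mathcal R\otimes\mathfrak h)$ acts on $\mathcal R\otimes Y$ for every representation $Y$ of $H$. As in [RT1, RT2], $\mathcal L=\mathcal A\otimes\mathcal L^0$ is a graded Lie algebra with bracket
$$[a\lambda,a'\lambda']=a\lambda(a')\,\lambda'-\lambda'(a)a'\,\lambda+aa'\,[\lambda,\lambda'] .$$
It acts on $\mathcal R\otimes\mathcal A\otimes Y$ by $(a\lambda)y=a\,\lambda(y)$.

An element of $\mathcal L^1$ has the form $\nabla=\theta^a\nabla_a$ with $\nabla_a=E_a+\Gamma_a$, where the $E_a$ are vector fields and $\Gamma_a\in\mathcal R\otimes\mathfrak h$. If the $E_a$ are a frame, we declare it orthonormal. Then $\nabla$ is a metric connection together with a $K$-connection. The vector field part of $\frac12[\nabla,\nabla]$ vanishes if and only if the torsion does, and then $\frac12[\nabla,\nabla]$ is the curvature.

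### 2.2 Axioms

A *system* is a triple $(\mathcal O,D,\kappa)$ such that:

- **(a1)** $\mathcal O\neq 0$ is a commutative unital $\mathbb R$-algebra with a locally finite action of $H$. The $D_a$ are derivations of $\mathcal O$, and $\theta^aD_a$ is invariant.
- **(a2)** $\kappa=\frac12\theta^a\theta^b\kappa_{ab}$ is invariant, with $\kappa_{ab}\in\mathcal O\otimes\mathfrak h$.
- **(a3)** $[D_a,D_b]=-\kappa_{ab}$ as derivations of $\mathcal O$, and $\kappa(\theta^c)=0$, and $\theta^aD_a\kappa=0$.

The conditions (a3) are the Ricci identity and the two Bianchi identities.

A *solution* is a pair $(\nabla,\chi)$, where $\nabla\in\mathcal L^1$ has a frame as its vector field part and $\chi:\mathcal O\to\mathcal R$ is an algebra homomorphism, such that
$$\tfrac12[\nabla,\nabla]=\chi(\kappa),\qquad \nabla_a\chi=\chi\circ D_a. \tag{2}$$
Here $(\nabla_a\chi)(f)=E_a(\chi(f))-\chi(\Gamma_af)$. Gauge transformations are the automorphisms of the bundle $M\times H$, including those that move $M$.

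### 2.3 The symbol

For a subspace $Y\subseteq\mathcal O$, write $D^jY$ for the span of all $j$-fold derivatives of its elements. A system is *semilinear* if it comes with a decomposition as follows:

- **(s1)** $\mathcal O=\mathcal O_0\otimes\operatorname{Sym}(N_1\oplus N_2\oplus\cdots)$. Here $\mathcal O_0$ is a finitely generated invariant subalgebra, and the $N_j$ are finite-dimensional invariant subspaces. Let $\mathcal O_j$ be the subalgebra generated by $\mathcal O_0,N_1,\dots,N_j$.
- **(s2)** $\kappa_{ab}\in\mathcal O_2\otimes\mathfrak h$, and $D\mathcal O_0\subseteq\mathcal O_1$, and $DN_j\subseteq N_{j+1}\oplus\mathcal O_j$.
- **(s3)** Let $\xi_a:N_j\to N_{j+1}$ be the leading part of $D_a$. These maps commute by (a3) and (s2). The resulting $S$-module $N=\bigoplus_j N_j$ is finitely generated.

The system is *of wave type* if $qN_j=0$ for all large $j$. This is a condition on the chosen decomposition, and §9.4 uses the freedom to choose it.

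## 3 The graded algebra $B$

Fix a semilinear system. We use two published results.

- If $N$ is a finitely generated graded $S$-module, then $N_{\ge m}$ has a linear resolution for all large $m$. That is, $\operatorname{Tor}^S_k(N_{\ge m},\mathbb R)$ is concentrated in degree $m+k$ [EG].
- If $\bigoplus_pA_p$ is a commutative algebra with $A_0=\mathbb R$, finitely generated by $A_1$, then $\bigoplus_pA_{ep}$ is Koszul for all large $e$ [Ba]. Koszul means that $\operatorname{Ext}^i(\mathbb R,\mathbb R)$ is concentrated in weight $i$.

### 3.1 The order $m$

Choose $m\ge3$ such that $N_{\ge m-1}$ and $N_{\ge m}$ have linear resolutions. If the system is of wave type, also require $qN_{\ge m}=0$.

Set $R=\mathcal O_{m-1}$. Let $X$ be the sum of $N_1,\dots,N_{m-1}$ and a finite-dimensional invariant space that generates $\mathcal O_0$ and contains $1$. By (s2),
$$DX\subseteq R+N_m,\qquad DR\subseteq R+RN_m .$$

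Let $Z_i$ be the kernel of $S_1\otimes N_i\to N_{i+1}$. For $z=\xi_a\otimes v^a\in Z_i$ set $D(z)=D_av^a$, which lies in $\mathcal O_i$. For $i=m-1$ and $i=m$, the module $N_{\ge i}$ is generated by $N_i$ with relations $Z_i$. Hence:

$(*)$ The map $S_1^{\otimes j}\otimes N_i\to N_{i+j}$ is onto. Its kernel is spanned by $S_1^{\otimes(j-1)}\otimes Z_i$ and by the tensors that are antisymmetric in two adjacent factors $S_1$.

### 3.2 Lemma

*We have $D(Z_m)\subseteq R+RN_m$.*

Let $z=\xi_a\otimes v^a\in Z_m$. Write $v^a=\xi_bv^{ab}$ with $v^{ab}\in N_{m-1}$. Then $v^a-D_bv^{ab}\in R$, so $D(z)\in D_aD_bv^{ab}+DR$. Apply $(*)$ with $i=m-1$ and $j=2$ to the tensor $\xi_a\otimes\xi_b\otimes v^{ab}$. Its antisymmetric part contributes terms $\kappa_{ab}(v)$ with $v\in N_{m-1}$, and these lie in $R$. The rest contributes to $D(D(Z_{m-1}))\subseteq DR$. This proves the lemma.

### 3.3 The filtration

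Let $U=X^e$ be the span of all products of $e$ elements of $X$. Choose $e$ so large that
$$\kappa_{ab}\in U\otimes\mathfrak h,\qquad DX\subseteq U+N_m,\qquad D(Z_m)\subseteq U+UN_m,$$
and that $\widetilde R=\bigoplus_{p\ge0}U^pt^p\subseteq R[t]$ is Koszul. Set $V=U\oplus N_m$. Since $DU\subseteq X^{e-1}DX$, we have
$$DU\subseteq VV,\qquad D(Z_m)\subseteq VV. \tag{3}$$

For each $j\ge0$ choose a complement of the kernel in $(*)$, with $i=m$. Let $N'_{j+1}\subseteq D^jN_m$ be its image in $\mathcal O$. By (s2), this image projects isomorphically onto $N_{m+j}$ modulo $\mathcal O_{m+j-1}$. Hence $\mathcal O=R\otimes\operatorname{Sym}(N')$.

Let $\mathcal F_p$ be the span of the products
$$u\,v_1\cdots v_r\qquad\text{with }u\in U^i,\quad v_s\in N'_{j_s},\quad i+j_1+\dots+j_r\le p .$$
This filtration is exhaustive and multiplicative, and $\mathcal F_1=V$.

### 3.4 Lemma

*Each $\mathcal F_p$ is invariant, and $D\mathcal F_p\subseteq\mathcal F_{p+1}$.*

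It suffices to show $D^jV\subseteq\mathcal F_{j+1}$ for all $j$. For then $\mathcal F_p$ is the sum of all products of spaces $D^{j_s}V$ with $\sum_s(j_s+1)\le p$, and both claims follow.

We use induction on $j$, the case $j=0$ being clear. By the induction hypothesis and the Leibniz rule, $D^{j-1}(VV)\subseteq\mathcal F_{j+1}$. By (3), this covers $D^jU$ and $D^{j-1}D(Z_m)$.

By $(*)$, the space $D^jN_m$ is spanned by $N'_{j+1}$, by $D^{j-1}D(Z_m)$, and by commutator terms. By (a3), a commutator term lies in $D^i(U\cdot D^{i'}N_m)$ with $i+i'=j-2$. This is contained in $\mathcal F_j$ by the induction hypothesis. The lemma follows.

### 3.5 The algebra $B$

Set $B=\bigoplus_{p\ge0}B_p$ with $B_p=\mathcal F_pt^p$. We call $p$ the weight. Each $B_p$ is finite-dimensional, $t\in B_1$, and
$$B\cong\widetilde R\otimes\operatorname{Sym}(N'),\qquad B/(t-1)=\mathcal O .$$

From now on $D_a$ and $\kappa$ denote $tD_a$ and $t^2\kappa$. Replace $H$ by $\widehat H=H\times\mathbb R_{>0}$, where $s>0$ acts on $B_p$ by $s^p$ and on $W$ by $s^{-1}$. Then $(B,D,\kappa)$ satisfies (a1)–(a3) for $\widehat H$, and we form $\mathcal L$ with $\widehat H$.

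Let $B_+=\bigoplus_{p\geq1}B_p$. The space $B_+^2+\widetilde R_+$ contains the components of $\kappa$, and it is stable under $D_a$ by (3). By construction
$$B_+/(B_+^2+\widetilde R_+)\cong N_{\ge m}. \tag{4}$$
Here $N_{m+j}$ has weight $j+1$, and $D_a$ acts as $\xi_a$.

## 4 The graded Lie algebra $\mathcal E$

### 4.1 The graded Lie algebra $\mathcal G$

Let $\mathfrak k$ be the free graded Lie algebra on $\bigoplus_{p\ge1}B_p^*$, with all generators in degree 1. Set
$$\mathcal G=\mathcal L\ltimes(\mathcal R\otimes\mathcal A\otimes\mathfrak k).$$
It has a second grading $\mathcal G=\bigoplus_{\ell\ge0}\mathcal G_\ell$, by *level*. We give $\mathcal L$ and $\mathcal A$ level $0$, and $B_p^*$ level $p-1$. Each $\mathcal G^k_\ell$ has finite rank over $\mathcal R$.

Let $\mathfrak m\subseteq\mathcal A\otimes\widehat{\mathfrak h}$ consist of the elements that act as zero on $\mathcal A$. By (a3), $\kappa\in B_2\otimes\mathfrak m$. Set $\mathfrak n=\mathfrak m\oplus(\mathcal A\otimes\mathfrak k)$. The formula in §2.1 gives
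$$[a\lambda,x]=a\,\lambda(x)\qquad\text{for }a\in\mathcal A,\ \lambda\in\mathcal L^0,\ x\in\mathcal R\otimes\mathfrak n. \tag{5}$$
In particular $\mathfrak n$ is a subalgebra, and its bracket is $\mathcal A$-bilinear in the graded sense.

### 4.2 The differential

Let $e_i$ be a homogeneous basis of $B_+$, with dual basis $e^i$. The element $\tau=\sum_ie_i\otimes e^i$ is invariant. We compute in $B\otimes\mathfrak n$, one weight at a time. There $Q(f\otimes x)=D_af\otimes\theta^ax$ is a derivation of degree 1.

Define $d$ on the generators $e^i$ by
$$d\tau+Q\tau+\tfrac12[\tau,\tau]+\kappa=0. \tag{6}$$
Since $\mathfrak k$ is free, $d$ extends to a graded $\mathcal A$-linear derivation $\mathcal A\otimes\mathfrak k\to\mathfrak n$. Extend it $\mathcal R$-linearly, and set $d\mathcal L=0$.

Equation (6) is invariant, so $d$ commutes with $\mathcal L^0$. By (5), $d$ is then a derivation of all of $\mathcal G$. It raises the degree by one and lowers the level by one. In particular $d\mathcal G_0=0$.

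### 4.3 Lemma

*We have $d^2=0$.*

By (a3), $Q^2$ is minus the action of $\kappa$ on the factor $B$. Since $\tau$ is invariant, $Q^2\tau=[\kappa,\tau]$. Also $dQ+Qd=0$ and $d\kappa=Q\kappa=0$. Applying $d+Q$ to (6) gives
$$d^2\tau+[\kappa,\tau]=-[(d+Q)\tau,\tau]=\tfrac12[[\tau,\tau],\tau]+[\kappa,\tau]=[\kappa,\tau].$$
So the derivation $d^2$ vanishes on the generators, and hence everywhere.

### 4.4 The ideal $\mathcal I$

Set $\mathcal I=d\mathcal G_1\subseteq\mathcal G_0$. It is an $\mathcal R\otimes\mathcal A$-submodule in degrees $\ge2$. It is an ideal, because $[x,dy]=\pm d[x,y]$ for $x\in\mathcal G_0$. Define
$$\mathcal E=\mathcal G_0/\mathcal I .$$
Then $\mathcal E^0=\mathcal L^0$ and $\mathcal E^1=\mathcal L^1\oplus(\mathcal R\otimes B_1^*)$. The automorphisms of $M\times\widehat H$ act on $\mathcal E$.

The map $d$ has constant coefficients, so each $\mathcal E^k$ is free of finite rank. Identity (1) holds in $\mathcal G$, with $\gamma(f)=\theta^aE_a(f)$, and it descends to $\mathcal E$. This proves (A).

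### 4.5 Remark

The definition of $\mathcal E$ uses only that $B$ is a graded system. For vacuum gravity in four dimensions one may take $B=\mathcal O$, graded by the number of derivatives of the metric. Then $B_1=0$ and $B_2^*$ is the space of Weyl tensors. So $\mathcal G_0=\mathcal L$, the ideal $\mathcal I$ is generated by the Weyl tensors, and $\mathcal E$ is the algebra of [RT2].

## 5 The module structure of $\mathcal E$

As a complex of $\mathcal A$-modules,
$$\mathcal G=(\mathcal A\otimes\operatorname{Der}\mathcal R)\oplus(\mathcal R\otimes\mathfrak g),\qquad\mathfrak g=\mathcal A\otimes(\widehat{\mathfrak h}\oplus\mathfrak k).$$
Modulo the ideal $\mathcal A_+$ generated by $W$, the map $d$ becomes the differential $d_0$ on $\mathfrak k$ defined by $d_0\tau+\frac12[\tau,\tau]=0$. Using (4), regard $N^*=\bigoplus_{j\ge m}N_j^*$ as a subspace of $\mathfrak k^1$. It is annihilated by $d_0$.

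### 5.1 Lemma

*The cohomology of $(\mathfrak k/N^*,d_0)$ is concentrated in level $0$.*

The enveloping algebra of $(\mathfrak k,d_0)$ is dual to the normalized bar complex of $B$. Its cohomology is therefore
$$\operatorname{Ext}_B(\mathbb R,\mathbb R)\cong\operatorname{Ext}_{\widetilde R}(\mathbb R,\mathbb R)\otimes\wedge N^* .$$
By the Poincaré–Birkhoff–Witt theorem, this cohomology is also the graded symmetric algebra on $H(\mathfrak k)$; see [Q, Appendix B].

There are no coboundaries in degree 1, so $H(\mathfrak k)\cong N^*\oplus H'$ with $H'=H(\mathfrak k/N^*)$. Compare Hilbert series in degree and weight, and cancel the factor $\wedge N^*$. It follows that $\operatorname{Sym}H'$ and $\operatorname{Ext}_{\widetilde R}(\mathbb R,\mathbb R)$ have the same series. Since $\widetilde R$ is Koszul, weight equals degree on $H'$. This is the claim, because level is weight minus degree.

### 5.2 The module $\mathfrak s$

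By (4) and (6), we have $d\nu=-\theta^a\,\nu\circ\xi_a$ for $\nu\in N^*$. So $\mathcal A\otimes N^*$ is a subcomplex of $\mathfrak g$. Up to signs it is dual to the Koszul complex $\wedge W^*\otimes N_{\ge m}$, which computes $\operatorname{Tor}^S(N_{\ge m},\mathbb R)$. By the choice of $m$, it is exact in positive levels. Its cohomology in level $0$ is the finite-dimensional graded $\mathcal A$-module
$$\mathfrak s=(\mathcal A\otimes N_m^*)\,/\,d(\mathcal A\otimes N_{m+1}^*),$$
which is generated in degree 1.

### 5.3 Lemma

*The complex $(\mathcal G,d)$ is exact in positive levels. Moreover $\mathcal E\cong\mathcal R\otimes\mathfrak e$ as a graded $\mathcal R\otimes\mathcal A$-module, where $\mathfrak e$ is the direct sum of $\mathfrak s$ and a free $\mathcal A$-module.*

The quotient $C=\mathfrak g/(\mathcal A\otimes N^*)$ is a complex of free $\mathcal A$-modules. By §5.1, the complex $C/\mathcal A_+C$ is exact in positive levels. Filtering by the powers of the nilpotent ideal $\mathcal A_+$ shows that $C$ is exact in positive levels too.

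So $C$ is a free resolution of $P=C_0/dC_1$, and $\operatorname{Tor}_1^{\mathcal A}(P,\mathbb R)=0$. Hence $P$ is free. The long exact sequence and §5.2 now show that $\mathfrak g$ is exact in positive levels, and give an exact sequence
$$0\to\mathfrak s\to\mathfrak g_0/d\mathfrak g_1\to P\to0 .$$
It splits because $P$ is free. The remaining summand $\mathcal A\otimes\operatorname{Der}\mathcal R$ is free as well.

## 6 The equation $[\gamma,\gamma]=0$

Write $\gamma\in\mathcal E^1$ as $\gamma=\nabla+\chi_1$, with $\chi_1:B_1\to\mathcal R$ linear. Call $\gamma$ *nondegenerate* if the $E_a$ are a frame and $\chi_1(t)>0$.

### 6.1 Lemma

*An element $\gamma\in\mathcal E^1$ satisfies $[\gamma,\gamma]=0$ if and only if $\chi_1$ extends to an algebra homomorphism $\chi:B\to\mathcal R$ satisfying (2). The extension is unique.*

Let $\chi:B_+\to\mathcal R$ be any linear extension of $\chi_1$. Regard $\widehat\gamma=\nabla+\chi$ as an element of $\prod_\ell\mathcal G_\ell^1$, with components $\gamma_0=\gamma,\gamma_1,\gamma_2,\dots$. By (6),
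$$\begin{aligned}d\widehat\gamma+\tfrac12[\widehat\gamma,\widehat\gamma]={}&\big(\tfrac12[\nabla,\nabla]-\chi(\kappa)\big)+\theta^a\big(\nabla_a\chi-\chi\circ D_a\big)\\&+\tfrac12\sum_{i,j}\big(\chi(e_i)\chi(e_j)-\chi(e_ie_j)\big)[e^i,e^j].\end{aligned}$$
The three terms lie in different direct summands, and $\mathfrak k^2$ is the symmetric square of $\mathfrak k^1$. So the expression vanishes if and only if $\chi$ is multiplicative and satisfies (2).

Sorted by level, its vanishing means
$$d\gamma_{\ell+1}=-\tfrac12\sum_{i+j=\ell}[\gamma_i,\gamma_j],\qquad\ell\ge0 .$$
For $\ell=0$ this is solvable if and only if $[\gamma,\gamma]=0$ in $\mathcal E$. For $\ell\ge1$, the earlier equations and the Jacobi identity show that the right hand side is closed. It is then exact by §5.3. The solution is unique, again by §5.3, because $\mathcal G$ has no elements of degree $0$ and positive level.

### 6.2 Proof of (B)

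Let $\gamma$ be a nondegenerate solution. A unique gauge transformation with values in $\mathbb R_{>0}$ achieves $\chi(t)=1$. Since $D_at=0$, equation (2) then says that the $\mathbb R$-component of $\Gamma_a$ vanishes. Also $\chi$ factors through $B/(t-1)=\mathcal O$. So $(\nabla,\chi)$ is a solution of the original system.

Conversely, every solution arises in this way. The gauge transformations that preserve $\chi(t)=1$ are the automorphisms of $M\times H$. This gives the bijection.

The same argument works with $\mathcal R[\varepsilon]/(\varepsilon^2)$ in place of $\mathcal R$. There $\gamma+\varepsilon x$ is a solution if and only if $[\gamma,x]=0$, and infinitesimal gauge transformations add $[\gamma,\mathcal E^0]$ to $x$. This gives the statement on cohomology.

## 7 Gauges

### 7.1 Free modules

A free module is $Y\oplus\theta^0Y$, where $Y$ is generated over $\wedge(\theta^1,\dots,\theta^{n-1})$ by a homogeneous basis. Choose an inner product on each $Y^k$. Take $Y$ as the gauge subspace and set $b(x,y+\theta^0z)=\langle x,z\rangle$. Then $b(x,cy)=\xi_0(c)\langle x,y\rangle$ on $Y$, so (g1) and (g2) hold.

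Direct sums of gauges are gauges. By §5.3, it remains to treat $\mathfrak s$.

### 7.2 Lemma

*The complex $S\otimes\mathfrak s^*$, with differential $\partial=\xi_a\otimes(\theta^a)^T$, is a free resolution of $N_{\ge m}$. If $qN_{\ge m}=0$, then there is a linear map $\rho:W\to\operatorname{End}\mathfrak s$ such that*
$$\rho(c)=(\text{multiplication by }c)+(\text{terms of degree }-1,-3,\dots),\qquad\rho(c)^2=q(c).$$

The first claim is an instance of the Bernstein–Gelfand–Gelfand correspondence. The elements $\xi_a\otimes1-1\otimes\xi_a$ form a regular sequence on $S\otimes N_{\ge m}$. So their Koszul complex $S\otimes\wedge W^*\otimes N_{\ge m}$ resolves $N_{\ge m}$. It contains $S\otimes\mathfrak s^*$ as a subcomplex. By §5.2, the inclusion is a quasi-isomorphism for the part of the differential that acts on $N_{\geq m}$. Filtering by the degree in $S$, it is a quasi-isomorphism for the full differential.

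For the second claim we use the higher homotopies of Shamash and Eisenbud [E, Theorem 7.1]. Set $h_0=\partial$. Since $q$ annihilates $N_{\ge m}$, there is $h_1$ with $h_0h_1+h_1h_0=q$. Given $h_0,\dots,h_{i-1}$ with $i\ge2$, the map $\sum_{0<j<i}h_jh_{i-j}$ commutes with $h_0$ and has positive homological degree. It is therefore null-homotopic, which gives $h_i$ with $\sum_{j=0}^ih_jh_{i-j}=0$.

We may take $h_i$ homogeneous of internal degree $2i$. It raises the homological degree by $2i-1$, and the resolution is linear. So the entries of $h_i$ have degree $2i-(2i-1)=1$ in $\xi$. The transpose of the finite sum $\sum_ih_i$ is the required $\rho$.

### 7.3 Wave type implies a gauge

The operators $\rho_a=\rho(\theta^a)$ anticommute, with $\rho_0^2=1$ and $\rho_i^2=-1$ for $i>0$. They generate a finite group. Choose an inner product on $\mathfrak s$ that is invariant under this group. Then $\rho_0$ and $\rho_0\rho_i$ are symmetric, and the $\rho_0\rho_i$ anticommute and square to $1$.

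Set $\beta(x,y)=\langle x,\rho_0y\rangle$. The form
$$\beta(x,\rho(c)y)=\Big\langle x,\Big(\xi_0(c)+\sum_{i>0}\xi_i(c)\rho_0\rho_i\Big)y\Big\rangle$$
is symmetric, and it is positive definite for $c\in W_+$.

Let $P^k=\mathfrak s^k\oplus\mathfrak s^{k-2}\oplus\cdots$. Then $\rho(c)P^k\subseteq P^{k+1}$, and the induced map on $P^k/P^{k-2}=\mathfrak s^k$ is multiplication by $c$. Define
$$C^k=\{x\in P^k\mid\beta(P^{k-1},x)=0\}.$$
For $c\in W_+$, positivity gives
$$P^k=C^k\oplus\rho(c)P^{k-1}. \tag{7}$$
Since $P^{k-2}=\rho(c)^2P^{k-2}\subseteq\rho(c)P^{k-1}$, the space $C^k$ maps injectively to $\mathfrak s^k$. Let $\mathfrak s^k_G$ be its image, and write $\tilde x\in C^k$ for the lift of $x\in\mathfrak s_G^k$.

Set $b^k(x,y)=\beta(\tilde x,y')$, where $y'\in P^{k+1}$ is any lift of $y\in\mathfrak s^{k+1}$. This is well defined because $\beta(C^k,P^{k-1})=0$. Then $b^k(x,cy)=\beta(\tilde x,\rho(c)\tilde y)$ for $x,y\in\mathfrak s^k_G$, which gives (g1).

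The definition of $C^{k+1}$ gives $b^k(\mathfrak s_G^k,\mathfrak s^{k+1}_G)=0$. Using (7) twice, and $c^2=0$, we get $\mathfrak s^{k+1}=\mathfrak s^{k+1}_G+c\,\mathfrak s^k_G$. Together with (g1) this gives (g2).

### 7.4 A gauge implies wave type

Suppose $\mathcal E$ has a gauge. Evaluating at a point gives a gauge for $\mathfrak e$. By §5.3 and §7.2, $N_{\ge m}$ is a direct summand of the homology $H_1$ of $S\otimes\mathfrak e^*$ at $S\otimes(\mathfrak e^1)^*$.

Restriction to $\mathfrak e^1_G$ embeds $H_1$ into the cokernel of $S\otimes(\mathfrak e^2)^*\to S\otimes(\mathfrak e^1_G)^*$. Indeed, a cycle that vanishes on $\mathfrak e^1_G$ vanishes on $\mathfrak e^1=\mathfrak e_G^1\oplus c\,\mathfrak e^0$ at every $c\in W_+$, and so it is zero.

This cokernel is a quotient of the cokernel of the symmetric matrix $b^1(x,\xi_a\theta^ay)$ on $\mathfrak e^1_G$. In a suitable basis this matrix is $\xi_0-A(\xi_1,\dots,\xi_{n-1})$, with $A$ real symmetric. On its cokernel, $\xi_0$ acts as $A$. Let $p$ be the squarefree part of $\det(\xi_0-A)$. Since $A$ is diagonalizable for all real arguments, $p$ annihilates the cokernel. Hence $pN_{\ge m}=0$.

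The annihilator of $N_{\ge m}$ is a Lorentz invariant ideal. Decompose the homogeneous polynomial $p$ according to $S_r=\bigoplus_iq^i\mathcal H_{r-2i}$, where $\mathcal H_j$ are the harmonic polynomials of degree $j$. For $n\ge3$ these representations are irreducible and pairwise inequivalent. Since $q^2\nmid p$, a component with $i\le1$ is nonzero. So the annihilator contains some $q\mathcal H_j$.

The complexification of $\mathcal H_j$ contains the $j$-th power of every null linear form, and the null forms span. So the ideal generated by $\mathcal H_j$ contains all polynomials of high degree. Therefore $qN_i=0$ for all large $i$. This completes the proof of (C).

## 8 Symmetric hyperbolicity

Fix a gauge. The following arguments are those of [RT1], and they use only (1), (g1) and (g2).

### 8.1 The linear operators

For any $\gamma\in\mathcal E^1$ define
$$L_k:\mathcal E^k_G\to\operatorname{Hom}_{\mathcal R}(\mathcal E^k_G,\mathcal R),\qquad L_kx=b^k(\,\cdot\,,[\gamma,x]).$$
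By (1), the principal symbol of $L_k$ at the differential of a function $f$ is $b^k(\,\cdot\,,\gamma(f)\,\cdot\,)$. So $L_k$ is symmetric hyperbolic relative to every $f$ for which $\gamma(f)$ takes values in $W_+$. For nondegenerate $\gamma$, these are all the time functions with timelike gradient.

### 8.2 The nonlinear equations

Fix $\gamma_*\in\mathcal E^1$. For an unknown $\gamma\in\gamma_*+\mathcal E^1_G$, the equation $b^1(\,\cdot\,,[\gamma,\gamma])=0$ has linearization $2L_1$. So it is quasilinear symmetric hyperbolic.

For a solution, $[\gamma,\gamma]$ lies in $\mathcal E^2_G$. By the Jacobi identity it is annihilated by $L_2$. Thus all constraints propagate, including the algebraic relations among the auxiliary unknowns.

### 8.3 The retraction

Let $\gamma$ be a nondegenerate solution with globally hyperbolic metric, and let $d'=[\gamma,\cdot\,]$. On such a spacetime, a symmetric hyperbolic system has a unique smooth solution for any smooth source and any smooth data on a spacelike Cauchy hypersurface [Bä, §5].

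For $y\in\mathcal E^{k+1}$, let $hy\in\mathcal E^k_G$ be the solution of $L_khy=b^k(\,\cdot\,,y)$ with zero data. Then $\pi=1-d'h-hd'$ is a cochain map with values in $\mathcal E_G$. So its image lies in $\bigoplus_k\ker L_k$. On that subcomplex $\pi$ is the identity, because $h$ vanishes on $\mathcal E_G$. Hence $\pi$ is a deformation retraction.

## 9 Examples

### 9.1 The system of all fields

Consider a metric $g$, a $K$-connection $A$ with curvature $F$, scalars $\varphi$ in a representation of $K$, and a tensor $\Psi$ in a representation of $H$. Fix an invariant polynomial $\Delta\neq0$ and require $\Delta(\varphi)\ne0$.

At a point with a frame, use normal coordinates and the radial gauge. The Taylor coefficients of the fields are then subject only to the linear conditions $x^j(g_{ij}-\eta_{ij})=0$ and $x^iA_i=0$. Let $\mathcal J$ be the algebra of polynomials in these coefficients and in $\Delta^{-1}$.

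A coefficient of degree $j$ has *order* $j$ for $g,A,\varphi$, and order $j+1$ for $\Psi$. Let $T_j$ be the space of linear functions of the coefficients of order $j$. Then $\mathcal J=\mathcal J_0\otimes\operatorname{Sym}(T_1\oplus T_2\oplus\cdots)$ with $\mathcal J_0=\mathbb R[\varphi,\Delta^{-1}]$.

Each component of $\nabla^{j-2}\mathrm{Riem}$, $\nabla^{j-1}F$, $\nabla^j\varphi$ and $\nabla^{j-1}\Psi$ equals its flat linearization, which lies in $T_j$, plus an element of $\mathcal J_{j-1}$. These linearizations span $T_j$, because a linearized metric or connection in this gauge vanishes if its curvature does. So covariant derivatives generate $\mathcal J$ over $\mathcal J_0$.

Let $D_a$ be covariant differentiation and let $\kappa=(\mathrm{Riem},F)$. Then $\mathcal J$ is a semilinear system, and its solutions are arbitrary fields. Its symbol $T$ is the $S$-module generated by the linearizations of $\mathrm{Riem}$, $F$, $\nabla\varphi$ and $\Psi$.

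### 9.2 Lemma

Let $\mathcal J$ be any semilinear system, with symbol $T$. Let *equations* be given as finitely many invariant finite-dimensional spaces $\mathsf e_r\subseteq T_r\oplus\mathcal J_{r-1}$, with $r\ge1$. Their leading terms define an $S$-linear map $\sigma:S\otimes\bigoplus_r\mathsf e_r\to T$. Let $I_j$ be the ideal of $\mathcal J_j$ generated by the $D^i\mathsf e_r$ with $i+r\le j$.

*Suppose $\ker\sigma$ is generated by homogeneous relations, and that each generator of degree $j$ becomes an element of $I_{j-1}$ when $\xi_a$ is replaced by $D_a$. Then $\mathcal O=\mathcal J/\bigcup_jI_j$ is semilinear with symbol $\operatorname{coker}\sigma$. Its solutions are the solutions of $\mathcal J$ that satisfy the equations.*

Reordering the derivatives in $D^{j-r}\mathsf e_r$ produces products of $D^i\kappa$ and $D^{i'}\mathsf e_r$ with $i+i'=j-r-2$. These lie in $I_{j-1}$. Also $DI_{j-1}\subseteq I_j$. Hence every element of $\ker\sigma$ of degree $j$ becomes an element of $I_{j-1}$.

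So $I_j$ is generated by $I_{j-1}$ and by one element $v+f_v$ for each $v$ in a basis of $(\operatorname{im}\sigma)_j$, with $f_v\in\mathcal J_{j-1}$. These elements eliminate the variables $v$. Let $N_j$ be an invariant complement of $(\operatorname{im}\sigma)_j$ in $T_j$. Then
$$\mathcal J_j/I_j=(\mathcal J_{j-1}/I_{j-1})\otimes\operatorname{Sym}N_j ,$$
and (s1)–(s3) follow. The statement about solutions follows from (2).

### 9.3 Gravity with bosonic matter

Let $\Psi$ be a collection of forms of degrees between $1$ and $n-1$, with values in representations of $K$. Let $\mathrm d$ and $\delta$ be the covariant exterior derivative and codifferential. Consider the equations of order 2
$$\mathrm{Ein}=\mathsf T,\qquad\delta F=\mathsf J,\qquad\Box\varphi=\mathsf V,\qquad\mathrm d\Psi=\mathsf A,\qquad\delta\Psi=\mathsf B. \tag{8}$$
The right hand sides are equivariant polynomials in $\varphi,\Delta^{-1},\nabla\varphi,F,\Psi$. Call (8) *consistent* if
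$$\nabla^a(\mathrm{Ein}-\mathsf T)_{ab},\qquad\delta(\delta F-\mathsf J),\qquad\mathrm d(\mathrm d\Psi-\mathsf A),\qquad\delta(\delta\Psi-\mathsf B) \tag{9}$$
lie in $I_2$. These are the usual conservation laws.

*Consistent equations (8) define a semilinear system of wave type.*

By §9.2, semilinearity follows once we know that the four relations in (9) generate $\ker\sigma$. Let $\odot$ be the symmetric product and let $\circ$ denote the tracefree part. For complex $\xi\ne0$ the map $v\mapsto(\xi\odot v)^\circ$ is injective, since $\xi\odot v$ has rank at most $2<n$. Therefore, for polynomial $v$,
$$q\ \text{ divides }\ (\xi\odot v)^\circ\quad\Longrightarrow\quad q\ \text{ divides }\ v. \tag{10}$$
We treat each field separately.

- *The metric.* The linearized Einstein operator is symmetric, so a relation is a polynomial symmetric tensor $h$ in its kernel. Vanishing of the linearized Ricci tensor gives $qh=\xi\odot v$ with $v$ polynomial. By (10), $h=\xi\odot v'$ with $v'$ polynomial. This is a multiple of the divergence relation.
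- *The connection.* A relation is a polynomial 1-form $a$ with $\iota_\xi(\xi\wedge a)=0$. Then $qa$ is a polynomial multiple of $\xi$, and hence so is $a$.
- *The scalars.* There are no relations.
- *The forms.* A relation is a pair with $\iota_\xi x+\xi\wedge y=0$. Applying $\xi\wedge\iota_\xi$ gives $\xi\wedge y=0$, and hence $\iota_\xi x=0$. By exactness of the Koszul complex, $x=\iota_\xi x'$ and $y=\xi\wedge y'$.

The leading terms of (8) and the Bianchi identities imply that the linearized $\mathrm{Riem}$, $F$, $\nabla\varphi$ and $\Psi$ satisfy the wave equation. They generate $N$, so $qN=0$.

As a first case, take an invariant Lagrangian
$$\mathrm{Scal}-h_{ij}(\varphi)\,\nabla^a\varphi^i\,\nabla_a\varphi^j-f_{IJ}(\varphi)\,F^I_{ab}F^{J\,ab}-V(\varphi),$$
with $h,f,V$ rational and $h,f$ invertible. Choose $\Delta$ so that $h^{\pm1},f^{\pm1},V$ have entries in $\mathcal J_0$. The Euler–Lagrange equations then have the form (8), and Noether's identities give consistency.

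As a second case, take $n=11$ and a 4-form $\Psi$. The bosonic equations of supergravity are $\mathrm d\Psi=0$ and $\mathrm d{*}\Psi=-\frac12\Psi\wedge\Psi$, with $\mathsf T$ the standard stress tensor of $\Psi$. Modulo $I_2$ we have $\mathrm d(\Psi\wedge\Psi)=0$, and the divergence of $\mathsf T$ is dual to a multiple of $\iota_b\Psi\wedge\Psi\wedge\Psi=\frac13\iota_b(\Psi\wedge\Psi\wedge\Psi)$. This vanishes because there are no nonzero 12-forms. So the equations are consistent.

### 9.4 Quadratic gravity

Let $K$ be trivial, let $\varphi$ be a single scalar, and let $\Psi$ be a tracefree symmetric tensor. We apply §9.2 twice.

First impose the equations of order 2
$$\mathrm{Ein}_{ab}=\Psi_{ab}+\varphi g_{ab},\qquad\nabla^a\Psi_{ab}+\nabla_b\varphi=0 .$$
The leading terms of the second equation have no relations, since $v\mapsto(\xi\odot v)^\circ$ is injective. Those of the first have only the divergence relation, and it yields the second equation. We obtain a semilinear system $\mathcal J'$ whose solutions are all metrics. In $\mathcal J'$, the Ricci tensor has lower order than the Weyl tensor.

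The Euler–Lagrange tensor of the Lagrangian in §1.3 is
$$\begin{aligned}\mathsf E_{ab}={}&\alpha\,\Box\mathrm{Ric}_{ab}-(\alpha+2\beta)\nabla_a\nabla_b\mathrm{Scal}+(\tfrac\alpha2+2\beta)\,g_{ab}\,\Box\mathrm{Scal}\\&+2\alpha\,\mathrm{Riem}_{acbd}\mathrm{Ric}^{cd}+(\text{polynomial in }\mathrm{Ric}).\end{aligned}$$
So in $\mathcal J'$,
$$\mathsf E^\circ\in\alpha\,\Box\Psi+\mathcal J'_2,\qquad\operatorname{tr}\mathsf E\in\mu\,\Box\varphi+\mathcal J'_1 ,$$
where $\mu$ is a nonzero multiple of $n\alpha+4(n-1)\beta$. Impose these as equations of order 3 and 2.

The leading term $q\varphi$ has no relations. A relation among the leading terms $q\Psi$ is a tracefree $h$ with $qh=(\xi\odot v)^\circ$. By (10) it is a multiple of the divergence relation, which has degree 4. Noether's identity gives
$$\nabla^a\mathsf E^\circ_{ab}=-\tfrac1n\nabla_b\operatorname{tr}\mathsf E\in I_3 ,$$
so §9.2 applies.

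The resulting symbol is generated by a Ricci-flat linearized curvature, by $\Psi$ and by $\nabla\varphi$. Each is annihilated by $q$. Hence quadratic gravity is semilinear and of wave type.
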